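# The gravitational wave spectrum of precessing neutron stars with a pinned superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gravitational wave lines of a precessing, non-axisymmetric neutron star have been computed to second order in the wobble angle, with the star treated as a single rigid body. Real stars are expected to contain a pinned superfluid, which can dominate the precession. Here we obtain every quadrupole line of such a star in closed form. The wobble angle, the non-axisymmetry, and the size and direction of the pinned angular momentum are arbitrary, and a centrifugal bulge is included. We find that the three lines of the second-order spectrum do not measure the oblateness unless pinning is known to be absent. For misaligned pinning and a small wobble, six lines give the oblateness, the non-axisymmetry and the pinned angular momentum vector by explicit formulae. At any wobble angle we prove that, under stated non-degeneracy conditions, the lines near once and twice the spin frequency determine these quantities uniquely.

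PACS numbers: 04.30.Db, 97.60.Jd

## I. INTRODUCTION

A precessing neutron star radiates gravitationally in a set of discrete lines. Zimmermann and Szedenits [1] found these lines for a biaxial rigid body, and Zimmermann [2] obtained the two leading lines of a triaxial one. Van Den Broeck [3] went to second order in the wobble angle and found a third line. He pointed out that the three together measure the wobble angle, the oblateness and the deviation from axisymmetry. Gao et al. [4] dropped his ordering of the small parameters and obtained three further lines. Expansions of this kind remain the basis of current waveform models [5].

All of this work treats the star as one rigid body. Shaham [6] showed that a superfluid whose vortices are pinned to the crust acts as a gyroscope and greatly raises the precession frequency. Imperfect pinning was studied in [7], and a recent review is [8]. Jones and Andersson [9] included pinning along the symmetry axis of a biaxial star. Jones [10] allowed an arbitrary pinning axis in a triaxial star, but restricted the calculation of the radiation to steady rotation. The signal then has two lines, which do not fix all the parameters of the source [11]. To our knowledge, the spectrum of the general precessing motion has not been found.

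The underlying mechanics is classical. A body carrying a constant internal angular momentum is a Zhukovsky–Volterra gyrostat. Its motion was integrated in elliptic functions by Volterra [12], and more explicitly by Basak [13]. Without the internal angular momentum, Fourier series for the orientation go back to Jacobi [14] and were developed in celestial mechanics [15]. We use the same standard device as for those series, a contour integral around a period cell. What we add is the evaluation of the radiation spectrum for the general gyrostat, and its inversion.

We have three aims. The first is a closed expression for all the lines. The second is to find out how pinning changes the interpretation of the strongest ones. The third is to establish that the spectrum determines the star.

We set $G=c=1$ and use the quadrupole approximation. Pinning is taken to be perfect, and external torques and damping are neglected. Section II sets up the model, and section III gives the first-order lines. The exact spectrum is derived in section IV. Section V deals with detectability and with the extraction of physical information, and section VI summarizes.

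## II. GRAVITATIONAL RADIATION AND PRECESSION

We call everything other than the pinned superfluid the crust, and refer all vectors to axes fixed in it. Let $I$ be its inertia tensor and $\boldsymbol\omega$ its angular velocity. The pinned angular momentum $\mathbf k$ is constant in this frame [6,10]. The total angular momentum is $J\mathbf n=I\boldsymbol\omega+\mathbf k$, with $\mathbf n$ a unit vector. Its conservation gives

$$\dot{\mathbf n}=\mathbf n\times\boldsymbol\omega,\qquad \boldsymbol\omega=B\mathbf n-\mathbf b,\qquad B=JI^{-1},\quad \mathbf b=I^{-1}\mathbf k. \tag{2.1}$$

There are two integrals of the motion,

$$\mathbf n\cdot\mathbf n=1,\qquad H(\mathbf n)\equiv\tfrac12\mathbf n\cdot B\mathbf n-\mathbf b\cdot\mathbf n=\mathcal E. \tag{2.2}$$

Let $Q$ be the trace-free part of the inertia tensor of the whole star, so that the mass quadrupole is $-Q$. We take

$$Q=D+\lambda\left(\boldsymbol\omega\otimes\boldsymbol\omega-\tfrac13\omega^2\,\mathbb 1\right). \tag{2.3}$$

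Here $D$ is any constant, symmetric, trace-free tensor. For a rigid crust and a spherical superfluid it is the trace-free part of $I$, but it may also contain a deformation of the superfluid.

The second term is the centrifugal bulge of the crust. As in [10], its contribution to the angular momentum is absorbed into $I$, and the variation of that contribution with $\omega^2$ is neglected. For $\lambda=0$ no such approximation is made. Setting also $\mathbf k=0$ gives the rigid body of [2–4].

Choose inertial axes $X,Y,Z$ with $Z$ along the angular momentum. Let $\mathbf e(t)$ denote the body-frame components of the null vector $\hat e_X+i\hat e_Y$. Then

$$\dot{\mathbf e}=\mathbf e\times\boldsymbol\omega,\qquad \mathbf n\times\mathbf e=-i\mathbf e,\qquad \mathbf e\otimes\bar{\mathbf e}+\bar{\mathbf e}\otimes\mathbf e=2(\mathbb 1-\mathbf n\otimes\mathbf n). \tag{2.4}$$

Dot products involve no complex conjugation. We write $\omega_\perp=\mathbf e\cdot\boldsymbol\omega$ and $\omega_\parallel=\mathbf n\cdot\boldsymbol\omega$. The inertial components of $Q$ are contained in

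$$F_0=\mathbf n\cdot Q\mathbf n,\qquad F_1=\mathbf e\cdot Q\mathbf n,\qquad F_2=\mathbf e\cdot Q\mathbf e. \tag{2.5}$$

Place the observer in the $YZ$ plane, at distance $r$ and inclination $\iota$. With the polarization basis of [3], the quadrupole formula becomes

$$\begin{aligned}
h_+&=\frac1r\frac{d^2}{dt^2}\left[\tfrac12(1+\cos^2\iota)\,\mathrm{Re}F_2+\sin2\iota\;\mathrm{Im}F_1-\tfrac32\sin^2\iota\;F_0\right],\\
h_\times&=\frac1r\frac{d^2}{dt^2}\left[\cos\iota\;\mathrm{Im}F_2-2\sin\iota\;\mathrm{Re}F_1\right].
\end{aligned}\tag{2.6}$$

Let $\mathbf n$ have least period $T=2\pi/\Omega_p$. After one period, $\mathbf e$ is multiplied by a phase $e^{i\Omega_rT}$. Hence

$$F_m=\sum_{l=-\infty}^{\infty}a_{ml}\,e^{i\nu_{ml}t},\qquad \nu_{ml}=m\Omega_r+l\Omega_p. \tag{2.7}$$

Adding a multiple of $\Omega_p$ to $\Omega_r$ only relabels the lines. Lines I, II and III of [3] are $(m,l)=(2,0)$, $(1,1)$ and $(2,2)$. Our task is to find the $a_{ml}$.

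It will be useful to have stereographic coordinates. Given a fixed right-handed triad $(\mathrm{Re}\,\mathbf E,\mathrm{Im}\,\mathbf E,\mathbf n_0)$ in the crust, put

$$\mathbf n=\frac{(1-z\bar z)\mathbf n_0+z\bar{\mathbf E}+\bar z\mathbf E}{1+z\bar z},\qquad \mathbf e=g\,\hat{\mathbf e},\qquad \hat{\mathbf e}=\mathbf E-2z\mathbf n_0-z^2\bar{\mathbf E}. \tag{2.8}$$

Projecting the first equation of (2.4) on $\bar{\mathbf E}$ and $\mathbf n_0$ gives

$$\dot z=\tfrac i2\,\hat{\mathbf e}\cdot\boldsymbol\omega,\qquad \dot g=ig\,(\mathbf n_0+z\bar{\mathbf E})\cdot\boldsymbol\omega. \tag{2.9}$$

## III. FIRST ORDER CONTRIBUTIONS TO THE SPECTRUM

Let $\mathbf n_0$ be an axis of steady rotation, so that $B\mathbf n_0-\mathbf b=\Omega\mathbf n_0$. It need not be a principal axis. Define

$$D_0=\mathbf n_0\cdot D\mathbf n_0,\qquad D_1=\mathbf E\cdot D\mathbf n_0,\qquad D_2=\mathbf E\cdot D\mathbf E,$$

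and similarly $B_0,B_1,B_2$. Also let $P=\frac12\mathbf E\cdot B\bar{\mathbf E}-\Omega$. To first order in $z$, Eq. (2.9) reads

$$\dot z=iPz+\tfrac i2B_2\bar z,\qquad \dot g/g=i(\Omega+\bar B_1z+B_1\bar z).$$

We consider a stable axis, $|P|>|B_2|/2$. In this section and in section V B we give $\Omega_p$ the sign of $P$. Absorbing a constant phase into $\mathbf E$, the solution is

$$z=ue^{i\Omega_pt}+ve^{-i\Omega_pt},\qquad g=e^{i\Omega t}\left(1+\xi e^{i\Omega_pt}-\bar\xi e^{-i\Omega_pt}\right),$$

where

$$\Omega_p^2=P^2-\tfrac14|B_2|^2,\qquad v=\zeta\bar u,\qquad \zeta=-\frac{B_2}{2(P+\Omega_p)},\qquad \xi=\frac{u\bar B_1+\bar vB_1}{\Omega_p}. \tag{3.1}$$

Note that $|\zeta|^2=(P-\Omega_p)/(P+\Omega_p)<1$. We take $\gamma=2|u|$ as the wobble angle.

Since $\omega_\perp=-2ig\dot z$, to the same order we have

$$F_2=g^2(D_2-4D_1z),\qquad F_1=g\,(D_1-3D_0z+D_2\bar z-2i\lambda\Omega\dot z).$$

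The two upper bands therefore contain six lines:

$$\begin{aligned}
a_{10}&=D_1, & a_{20}&=D_2,\\
a_{11}&=\xi D_1+D_2\bar v-(3D_0-2\lambda\Omega\Omega_p)u, & a_{21}&=2\xi D_2-4uD_1,\\
a_{1,-1}&=-\bar\xi D_1+D_2\bar u-(3D_0+2\lambda\Omega\Omega_p)v,\quad & a_{2,-1}&=-2\bar\xi D_2-4vD_1.
\end{aligned}\tag{3.2}$$

Second-order terms contain only the harmonics $l=0,\pm2$, so the corrections to (3.2) are two powers of $\gamma$ higher. The lines with $l=0$ are those of [10].

If the star rotates about a common principal axis of $I$ and $D$, then $D_1=B_1=0$ and the lines $(1,0)$ and $(2,\pm1)$ vanish. For $\lambda=0$ and small non-axisymmetry, the term $6D_0z^2$ in $\hat{\mathbf e}\cdot D\hat{\mathbf e}$ then gives

$$a_{22}\simeq6D_0u^2. \tag{3.3}$$

With $D_0=\frac23[I_3-(I_1+I_2)/2]$, the magnitudes of $a_{20}$, $a_{11}$ and $a_{22}$ reproduce the three amplitudes of [3].

## IV. THE SPECTRUM TO ALL ORDERS

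From now on we make two assumptions:

1. The principal moments of the crust are distinct.
2. $\mathcal E$ is not a critical value of $H$ on the complex sphere $\mathbf n\cdot\mathbf n=1$.

The second excludes finitely many energies for a given star, among them those of steady rotations and separatrices. Periodic motions that violate either assumption are limits of those treated here, and their amplitudes follow by continuity.

### A. The motion in complex time

Equations (2.2) define a curve in complex projective space. Its points at infinity satisfy $\mathbf x\cdot\mathbf x=\mathbf x\cdot B\mathbf x=0$. By assumption 1, these two conics cross transversally at four points. By assumption 2, the curve is smooth elsewhere. It is thus a smooth intersection of two quadrics, which is a torus.

The tangent field $\mathbf n\times\boldsymbol\omega$ has no zero at finite points. At infinity, in principal axes, $1/n_1$ is a local coordinate, and its rate of change is finite and non-zero. Hence $t$ is a flat coordinate on the torus, and $\mathbf n(t)$ is an elliptic function with four simple poles $t_1,\dots,t_4$ per cell. Since $T$ is the least real period, the period lattice can be written $\Lambda=T\mathbb Z+T'\mathbb Z$. We choose $0<\mathrm{Im}\,t_j<\mathrm{Im}\,T'$.

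By (2.1), the residue $\mathbf x$ at a pole obeys $\mathbf x\times B\mathbf x=-\mathbf x$. In principal axes, with $A_\mu=J/I_\mu$, this gives

$$x_\mu^2=-\prod_{\nu\ne\mu}\frac1{A_\mu-A_\nu},\qquad x_1x_2x_3=\frac1{(A_1-A_2)(A_2-A_3)(A_3-A_1)}. \tag{4.1}$$

The four solutions $\mathbf x_j$ differ by half-turns about the principal axes. They sum to zero, and any three are linearly independent. They satisfy

$$\mathbf x\cdot B^2\mathbf x=-1,\qquad \mathbf x\cdot B^3\mathbf x=-\mathrm{tr}B,\qquad \mathbf x\cdot B^{-1}\mathbf x=-1/\det B. \tag{4.2}$$

If $\mathbf a\cdot\mathbf n(t)$ is constant, its residues $\mathbf a\cdot\mathbf x_j$ vanish, so $\mathbf a=0$. We will refer to this as the non-planarity of the orbit.

### B. Expansions at the poles

Fix a pole, drop its index, and put $\tau=t-t_j$, $\mathbf p=B\mathbf x$ and $\beta=\mathbf b\cdot\mathbf x$. Write

$$\mathbf n=\mathbf x/\tau+\mathbf s+O(\tau),\qquad \boldsymbol\omega=\mathbf p/\tau+\boldsymbol\omega_0+O(\tau),\qquad \boldsymbol\omega_0=B\mathbf s-\mathbf b.$$

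The plane orthogonal to $\mathbf x$ is spanned by $\mathbf x$ and $\mathbf p$, and $\mathbf p\cdot\mathbf p=-1$. The integrals (2.2) give $\mathbf x\cdot\mathbf s=0$ and $\mathbf p\cdot\mathbf s=\beta$. Thus $\mathbf s=\sigma\mathbf x-\beta\mathbf p$ for some $\sigma$, and $\mathbf x\cdot\boldsymbol\omega_0=0$.

At order $1/\tau$, Eq. (2.1) reads $\mathbf x\times\boldsymbol\omega_0+\mathbf s\times\mathbf p=0$, which is equivalent to $\mathbf p\cdot\boldsymbol\omega_0=\sigma$. Evaluating the left side with (4.2) gives

$$\mathbf s=\sigma\mathbf x-\beta\mathbf p,\qquad \sigma=\tfrac12(\beta\,\mathrm{tr}B-\mathbf b\cdot\mathbf p). \tag{4.3}$$

Next consider $\mathbf e$. The linear equation in (2.4) has a regular singular point at $t_j$. Its exponents are the eigenvalues $-1,0,1$ of the map $\mathbf y\mapsto\mathbf y\times\mathbf p$, and the eigenvector for $-1$ is $\mathbf x$. The monodromy therefore has all its eigenvalues equal to one [16].

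The monodromy is also diagonal in the basis $\mathbf n,\mathbf e,\bar{\mathbf e}$, because these are eigenvectors of $\mathbf n\times$ with distinct eigenvalues. (Here $\bar{\mathbf e}$ is continued analytically from real $t$.) So the monodromy is trivial, and $\mathbf e$ and $\bar{\mathbf e}$ are meromorphic, with residues $c\,\mathbf x$ and $\tilde c\,\mathbf x$. The last identity in (2.4) gives $c\tilde c=-1$. The same eigenvector argument shows that a shift of $t$ by any period multiplies $\mathbf e$ by a constant.

The vector $\mathbf f=\mathbf e/c-\mathbf n$ is a regular solution of the linear equation, so its value at $\tau=0$ is parallel to $\mathbf p$. The condition $\mathbf n\times\mathbf e=-i\mathbf e$ fixes that value to be $i\mathbf p$. Write $\mathbf f=i\mathbf p+\mathbf d\,\tau+\cdots$. Then $\mathbf d=i\mathbf p\times\boldsymbol\omega_0+\mathbf d\times\mathbf p$, so that $\mathbf p\cdot\mathbf d=0$.

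From (2.2) we also have $\omega_\parallel=2\mathcal E+\mathbf b\cdot\mathbf n$. Defining $\varpi=2\mathcal E+\mathbf b\cdot\mathbf s$, we find, up to terms of order $\tau$,

$$\mathbf e=c\left(\frac{\mathbf x}\tau+\mathbf s+i\mathbf p\right),\qquad \omega_\parallel=\frac\beta\tau+\varpi,\qquad \omega_\perp=c\left(\frac{\beta-i}\tau+\varpi+i\sigma\right).$$

Also $\omega^2=-1/\tau^2+2\sigma/\tau+O(1)$. Substituting into (2.5) gives

$$F_m=c^m\left(\frac{K_m}{\tau^2}+\frac{L_m}\tau\right)+O(1), \tag{4.4}$$

with

$$\begin{aligned}
K_0&=\mathbf x\cdot D\mathbf x+\lambda(\beta^2+\tfrac13), & L_0&=2\mathbf x\cdot D\mathbf s+2\lambda(\beta\varpi-\tfrac13\sigma),\\
K_1&=\mathbf x\cdot D\mathbf x+\lambda\beta(\beta-i), & L_1&=\mathbf x\cdot D(2\mathbf s+i\mathbf p)+\lambda[(2\beta-i)\varpi+i\beta\sigma],\\
K_2&=\mathbf x\cdot D\mathbf x+\lambda(\beta-i)^2,\quad & L_2&=2\mathbf x\cdot D(\mathbf s+i\mathbf p)+2\lambda(\beta-i)(\varpi+i\sigma).
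\end{aligned}\tag{4.5}$$

These coefficients are algebraic in the parameters of the star.

### C. Setting up the exact expressions

It remains to find $c_j$, $\Omega_r$, and the factor by which $\mathbf e$ changes under $t\to t+T'$. We now take $\mathbf E=\mathbf e(0)$ and $\mathbf n_0=\mathbf n(0)$.

Choose the origin of time so that $\mathbf E\cdot B\mathbf E\neq0$, or equivalently $\mathbf E\cdot\mathbf x_j\ne0$ for all $j$. This is possible, since otherwise $\mathbf e$ would keep a fixed direction and $\mathbf n$ would be constant. For real $t$ we also have $|\omega_\perp|=|\dot{\mathbf n}|\neq0$.

The function $\varphi(t)=\mathbf E\cdot\mathbf e(t)$ has four simple poles per cell, and is multiplied by constants under period shifts. It therefore has four zeros per cell.

Two null vectors are orthogonal only if they are parallel. So $\varphi$ vanishes exactly when $\mathbf n(t)$ lies on the complex line $\mathbf n_0+y\mathbf E$. This line meets the surface $H=\mathcal E$ at $y=0$ and at $y=-2\omega_\perp(0)/(\mathbf E\cdot B\mathbf E)$. Call the corresponding times $0$ and $t_*$. At both, $\dot\varphi=\mathbf E\cdot(\mathbf e\times\boldsymbol\omega)=0$, so both zeros are double.

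Let $\theta(t)=\vartheta_1(\pi t/T)$ be the first Jacobi theta function with nome $e^{i\pi T'/T}$ [17]. Matching zeros and poles gives

$$\varphi(t)=C\,e^{i\Omega_rt}\,\frac{\theta(t)^2\,\theta(t-t_*)^2}{\prod_j\theta(t-t_j)}. \tag{4.6}$$

The theta quotient has period $T$, so the constant in the exponent is indeed $\Omega_r$.

Differentiating $\mathbf e\cdot\mathbf e=0$ and using $\dot{\mathbf e}\cdot\dot{\mathbf e}=-\omega_\perp^2$, we obtain

$$\varphi=\tfrac12\omega_\perp^2t^2+\tfrac12\omega_\perp\dot\omega_\perp t^3+\cdots,$$

with coefficients evaluated at $t=0$, and $\dot\omega_\perp=\mathbf e\cdot B(\mathbf n\times\boldsymbol\omega)$. Comparison with (4.6) fixes $C$ and gives

$$i\Omega_r=\frac{\dot\omega_\perp(0)}{\omega_\perp(0)}+2\frac{\theta'(t_*)}{\theta(t_*)}-\sum_j\frac{\theta'(t_j)}{\theta(t_j)}. \tag{4.7}$$

The residue of $\varphi$ at $t_j$ is $c_j\,\mathbf E\cdot\mathbf x_j$. Hence $c_j=\hat c_je^{i\Omega_rt_j}$, where

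$$\hat c_j=\frac{\omega_\perp(0)^2}{2\,\mathbf E\cdot\mathbf x_j}\;\frac{\theta(t_j)^3\,\theta(t_j-t_*)^2}{\theta'(0)^3\,\theta(t_*)^2}\prod_{j'\ne j}\frac{\theta(t_{j'})}{\theta(t_j-t_{j'})}. \tag{4.8}$$

The quasi-periodicity of $\theta$ finally gives

$$\mathbf e(t+T')=e^{i\Omega_rT'+i\Omega_p\delta}\,\mathbf e(t),\qquad \delta=2t_*-\sum_jt_j. \tag{4.9}$$

All the times that appear here are elliptic integrals of the first kind. Replace $\bar z$ in (2.8) by an independent variable $y$, and write

$$(1+zy)^2[H(\mathbf n)-\mathcal E]=\Gamma_2(z)y^2+\Gamma_1(z)y+\Gamma_0(z),$$

where the $\Gamma$'s are quadratic polynomials. Since $\partial_y\mathbf n=\hat{\mathbf e}/(1+zy)^2$, Eq. (2.9) gives $\dot z=\frac i2(2\Gamma_2y+\Gamma_1)$. Therefore

$$\dot z^2=\Gamma_0\Gamma_2-\tfrac14\Gamma_1^2,\qquad t=\int\frac{dz}{\dot z}.$$

The integral starts at $(z,\dot z)=(0,i\omega_\perp(0)/2)$, and its periods are $T$ and $T'$. For $t_*$ it ends at $(0,-i\omega_\perp(0)/2)$. For $t_j$ it ends at $(-\mathbf n_0\cdot\mathbf x_j,\,1+i\beta_j)/(\bar{\mathbf E}\cdot\mathbf x_j)$.

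We will need one more fact: *no non-zero entire function changes under period shifts by the same factors as $\mathbf e$.* Such a function would have no zeros, and so would be a multiple of some $e^{i\nu t}$. Then $\mathbf e\,e^{-i\nu t}$ would be elliptic, and its residues would sum to zero. The only linear relation among the $\mathbf x_j$ is $\sum\mathbf x_j=0$, so we would have $\mathbf e\,e^{-i\nu t}=\alpha\mathbf n+\mathbf a$ with constant $\alpha$ and $\mathbf a$. Taking the dot product with $\mathbf n$ and using non-planarity gives $\mathbf a=0$ and $\alpha=0$, a contradiction.

### D. The exact spectrum

The function $F_me^{-i\nu_{ml}t}$ has period $T$, and its mean over the real axis is $a_{ml}$. By (4.9), a shift by $T'$ multiplies it by $e^{i\Omega_p(m\delta-lT')}$. Integrate it around a period cell based on the real axis. The two sides cancel, and the residues follow from (4.4). The result is

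$$\boxed{\;a_{ml}=\frac{i\Omega_p}{1-e^{i\Omega_p(m\delta-lT')}}\sum_{j=1}^4\hat c_j^{\,m}\,\bigl(L_{m,j}-i\nu_{ml}K_{m,j}\bigr)\,e^{-il\Omega_pt_j}\;}\tag{4.10}$$

where $K_{m,j}$ and $L_{m,j}$ are the coefficients (4.5) at the pole $t_j$. *Together with (2.6), this gives the entire quadrupole spectrum, with no expansion in any parameter.*

The denominator needs a comment in each band:

- For $m=0$ it vanishes only for the static term, which does not radiate.
- For $m=1$ it never vanishes, by the fact proved at the end of the previous subsection.
- For $m=2$ it vanishes only if $2\delta\in\Lambda$, and then for a single $l$. That amplitude is fixed by $\sum_la_{2l}=F_2(0)$.

The amplitudes fall off exponentially with $|l|$, at a rate set by the distance from the real axis to the nearest pole.

As a check, take $\mathbf k=0$, $\lambda=0$ and $F_0=\mathrm{dn}^2$. The poles are at $iK'$ and $3iK'$, modulo $2K$, in the argument of dn. Equation (4.10) then gives zero for odd $l$, and $a_{0,2l}=(\pi/K)^2\,lq^l/(1-q^{2l})$ with $q=e^{-\pi K'/K}$. This is the classical series.

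## V. DETECTABILITY AND PHYSICAL CONTENT OF THE SPECTRUM

### A. Detectability

Consider a nearly biaxial deformation $\Delta I=\epsilon I_3$, and suppose that pinning dominates the precession. Then $\mathbf n_0$ is close to the pinning axis [10], and the terms in $\xi$ in (3.2) are small. If that axis makes an angle $\alpha$ with the symmetry axis, then $|D_1|=\frac12\Delta I\sin2\alpha$. Thus

$$|a_{21}|\simeq\Delta I\,\gamma\sin2\alpha,$$

whereas line III of a rigid star has $|a_{22}|=\Delta I\,\gamma^2$. With misaligned pinning, a sideband near twice the spin frequency already appears at first order in the wobble angle.

For comparison we use the fiducial source of [3], with a spin of 500 Hz, a distance of 10 kpc and $\epsilon\simeq7.7\times10^{-7}$. We also use the threshold strain $2\times10^{-28}$ adopted there. Line III has amplitude $9.4\times10^{-26}\gamma^2$ and requires $\gamma>4.6\times10^{-2}$. The line $(2,1)$ has amplitude $9.4\times10^{-26}\gamma\sin2\alpha$ and requires

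$$\gamma\sin2\alpha>2.1\times10^{-3}.$$

This compares signal strengths only. Whether a given wobble survives internal damping [9] and vortex unpinning [18] is a separate question.

### B. Extracting physical information: small wobble

We assume that $\sin\iota\neq0$, and that lines can be assigned to their bands, as they can when $\Omega_p\ll\Omega_r$. By (2.6), each $m=2$ line has a polarization ellipse with signed axis ratio $2\cos\iota/(1+\cos^2\iota)$. This gives $\iota$, and the orientation of the ellipse gives the polarization angle modulo $\pi/2$.

The data are therefore $F_1/r$ and $F_2/r$, up to a common sign. We absorb the factor $\pm1/r$ into $D$ and $\lambda$. The $m=0$ band is suppressed by $(\Omega_p/\Omega_r)^2$, and we never use it.

In this subsection $D$ is the trace-free part of $I$. To relative order $\epsilon$, the trace-free part of $B$ is then $-\mu D$, with $\mu$ a constant.

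**(a) Pinning along the principal axis.** Take $\lambda=0$, small non-axisymmetry, and $f=k/(I_3\Omega)\ll1$. By (3.2) and (3.3), the amplitudes of lines I, II and III are independent of $k$ at leading order. On the other hand, (3.1) gives Shaham's frequency

$$\Omega_p\simeq(\epsilon+f)\,\Omega.$$

The three-line method of [3] therefore returns $\epsilon+f$ in place of $\epsilon$, and the three lines give no sign of the error. For $f\sim10^{-2}$ and the fiducial $\epsilon$, the error is a factor of about $10^4$.

A fourth line separates the two contributions. We have $\zeta\simeq\mu D_2/(4\Omega_p)$ and $3\mu D_0\simeq2\epsilon\Omega$, so that $a_{1,-1}\simeq D_2\bar u\,[1-\epsilon\Omega/(2\Omega_p)]$. Using $a_{22}/a_{11}\simeq-2u$, we obtain

$$\epsilon\simeq\frac{2\Omega_p}\Omega\left(1+\frac{2\,a_{1,-1}\,\bar a_{11}}{a_{20}\,\bar a_{22}}\right).$$

When $f\gg\epsilon$ the bracket is a small difference, and the exact amplitudes (4.10) should be used instead.

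**(b) Misaligned pinning.** Now let $D_1D_2\ne0$, with $\lambda$ unknown. With $B_1=-\mu D_1$ and $B_2=-\mu D_2$, Eq. (3.1) shows that $\zeta/D_2$ is real, and that

$$\mu=\frac{4\Omega_p\,\zeta/D_2}{1-|\zeta|^2},\qquad P=\Omega_p\frac{1+|\zeta|^2}{1-|\zeta|^2},\qquad \xi=-\frac{4u\,(\zeta/D_2)(\bar D_1+\bar\zeta D_1)}{1-|\zeta|^2}. \tag{5.1}$$

Substitution into (3.2) gives

$$a_{21}=-\frac{4uY}{1-|\zeta|^2},\qquad a_{2,-1}=\frac{4vY}{1-|\zeta|^2},\qquad Y=(1+|\zeta|^2)D_1+2\zeta\bar D_1, \tag{5.2}$$

where $Y\ne0$ because $|\zeta|<1$. The parameters can now be read off in five steps.

1. The two central lines give $\Omega$, $D_1$ and $D_2$.
2. The stronger sideband of the $m=2$ band is $l=1$, which fixes $\Omega_p$ with its sign. Moreover, $|\zeta|=|a_{2,-1}/a_{21}|$.
3. The sign of $\zeta/D_2$ is fixed by the condition $-a_{21}a_{2,-1}/(\zeta Y^2)>0$. If both signs satisfied it, the corresponding values $Y_\pm$ would obey $\mathrm{Re}(Y_+\bar Y_-)=0$. But this quantity equals $|D_1|^2(1-|\zeta|^2)^2>0$.
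4. Equations (5.1) and (5.2) give $\mu$, $P$, $u$, $v$ and $\xi$.
5. The lines $(1,\pm1)$ then give $3D_0\mp2\lambda\Omega\Omega_p$, and hence $D_0$ and $\lambda$.

The trace-free part $-\mu D$ and the number $P$ determine $B$. Finally, $\mathbf b=B\mathbf n_0-\Omega\mathbf n_0$ has components

$$\mathbf n_0\cdot\mathbf b=P-\tfrac32\mu D_0,\qquad \mathbf E\cdot\mathbf b=-\mu D_1.$$

*The six lines thus determine $I/J=B^{-1}$, $\mathbf k/J=B^{-1}\mathbf b$ and the wobble angle, without knowledge of the distance.* The neglected terms are of relative order $\gamma^2$ and $\epsilon$.

### C. Extracting physical information: arbitrary wobble

We now drop all approximations, as well as any relation between $D$ and $I$. The assumptions of section IV remain in force.

**(c) Stars without a centrifugal term.** Let $\lambda=0$, let $D$ have three distinct eigenvalues, and put $G=\mathbf n\cdot D^2\mathbf n$. Assume that $F_0^2-3G$ has a pole at every $t_j$.

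This holds whenever all $\mathbf x_j\cdot D\mathbf x_j\ne0$, because $F_0^2$ then has fourth-order poles. By (4.2), *it always holds when $D$ is the trace-free part of $I$*. If $D$ is proportional to the trace-free part of $B$, the double pole has a coefficient proportional to $4\beta_j^2+3$, and the assumption holds whenever these numbers are non-zero.

We will show the following.

> *Any continuous, trace-free quadrupole $Q'(t)$ with constant eigenvalues that has the same $F_1$ and $F_2$ as the star on some time interval equals $Q(t)$ there. Consequently the two bands determine the orientation of the star as a function of time, together with $I/J$ and $\mathbf k/J$.*

No equation of motion is imposed on $Q'$.

In the inertial frame, $Q'=Q+\chi N$, where $\chi=F_0'-F_0$ and $N=\frac12(3\hat e_Z\otimes\hat e_Z-\mathbb 1)$. Put $S=\mathrm{tr}D^2$. Constancy of $\mathrm{tr}\,Q'^2$ and $\mathrm{tr}\,Q'^3$ gives

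$$\chi^2+2F_0\chi=C_2,\qquad \chi^3+3F_0\chi^2+2(3G-S)\chi=C_3, \tag{5.3}$$

with constants $C_2$ and $C_3$. Using the first equation to reduce the second, we get

$$W\chi=C_2F_0-C_3,\qquad W=2F_0^2-6G+2S-C_2. \tag{5.4}$$

By assumption $W$ has poles, so it is not identically zero. Hence $\chi$ is the restriction of an elliptic function, and (5.3) holds for all complex $t$.

Suppose that $\chi$ had a pole. There $F_0\sim-\chi/2$ by (5.3), so the point would be one of the $t_j$. But then (5.4) would make $W$ bounded at that point, contrary to assumption. So $\chi$ has no poles and is constant. If it were non-zero, (5.3) would make $F_0$ constant and (5.4) would make $W$ constant, which is again impossible. Thus $\chi=0$.

The eigenvectors of $Q(t)$ are fixed in the crust, so they give its orientation, and hence $\mathbf n(t)$ and $\boldsymbol\omega(t)$. By non-planarity, the linear relation $\boldsymbol\omega=B\mathbf n-\mathbf b$ then determines $B$ and $\mathbf b$. This proves the claim.

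The reconstruction is a fit of only two constants, $S$ and $\det D$. For exactly one choice of them, the equations

$$S=\tfrac32F_0^2+2|F_1|^2+\tfrac12|F_2|^2,\qquad 6\det D=F_0\left(S+|F_1|^2-2|F_2|^2\right)+3\,\mathrm{Re}(F_1^2\bar F_2)$$

have a continuous real solution $F_0(t)$.

**(d) Stars with an unknown centrifugal term.** The eigenvalues of $Q$ are no longer constant, and a different argument is needed. The result is as follows.

> *Fix a motion for which $\mathbf k$ is non-zero and not along a principal axis of $I$. For all $(D,\lambda)$ outside the zero set of a non-zero polynomial, any star satisfying the assumptions of section IV that gives the same $F_1$ and $F_2$ has the same motion and the same $I/J$, $\mathbf k/J$, $D$ and $\lambda$, up to a constant rotation of the body axes.*

We mark the second star with primes, and take $\lambda$, $K_{1,j}$ and $K_{2,j}$ to be non-zero. The proof has three steps.

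*Step 1: the poles agree.* The pole set of $F_2$ is $\{t_j\}+\Lambda$. We first show that it is invariant under no translation outside $\Lambda$. Otherwise, some half-period $t_h$ would exchange the four poles in pairs.

Let $R$ be the half-turn about a principal axis that exchanges the $\mathbf x_j$ in the same way. Then $\mathbf n(t+t_h)-R\mathbf n(t)$ has no poles, so it is constant. The first integral in (2.2) and non-planarity make this constant zero. The second integral then gives $R\mathbf b=\mathbf b$, which we have excluded.

Every period of the second star preserves the pole set of $F_2$, so $\Lambda'\subset\Lambda$. That star has only four poles per cell, so $\Lambda'=\Lambda$ and the poles coincide. Since $F_1'=F_1$, the vectors $\mathbf e'$ and $\mathbf e$ also change by the same factors under period shifts.

*Step 2: the constants $c_j$ agree.* Put $U=\mathbf x\cdot D\mathbf x+\lambda\beta^2$ and $y=\lambda\beta$ at each pole. The double poles of $F_m$ and $\bar F_m$, for $m=1,2$, have coefficients $c^mK_m$ and $(-1/c)^mK_{-m}$, where

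$$K_{\pm1}=U\mp iy,\qquad K_{\pm2}=U-\lambda\mp2iy.$$

Equality of the signals requires $K'_m=\eta^mK_m$ for $m=\pm1,\pm2$, with $\eta=c/c'$. The identity $K_2'-K'_{-2}=2(K'_1-K'_{-1})$ is then a quartic equation for $\eta$. So each pole allows only finitely many pairs $(\lambda',y')$.

Now $\lambda'$ is common to all the poles, and $\sum_jy_j'=0$ because $\sum_j\mathbf x'_j=0$. Hence poles 2, 3 and 4 confine $(\lambda',y_1')$ to a finite set that does not depend on $U_1$.

At pole 1, the following three products are the same for both stars:

$$K_1K_{-1}=U^2+y^2,\qquad K_2K_{-2}=(U-\lambda)^2+4y^2,\qquad K_1^2K_{-2}=(U-iy)^2(U-\lambda+2iy).$$

Suppose that one pair $(\lambda',y')$ satisfies these conditions for infinitely many $U$. The difference of the first two shows that $\lambda'\neq0$ and $U'=(\lambda/\lambda')U+\text{const}$. The first condition is then a polynomial identity, which gives $(U',\lambda')=\pm(U,\lambda)$. The leading coefficient of the third selects the upper sign, and its double root gives $y'=y$.

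So, apart from finitely many values of $U_1$, we have $K_1'=K_1$ and $\eta_1=1$. The same argument applies at each pole.

All these conditions are algebraic, so the exceptional values of $(U_1,\dots,U_4,\lambda)$ lie in a hypersurface of $\mathbb C^5$. The linear map from complex $(D,\lambda)$ to $\mathbb C^5$ is onto, because four points in general position impose independent conditions on conics. The exceptional $(D,\lambda)$ therefore lie in the zero set of a non-zero polynomial, which cannot vanish on all real values. Outside this set, $c_j'=c_j$ for all $j$, and $\lambda'=\lambda$.

*Step 3: the motions agree.* There is a linear map $R$ with $R\mathbf x_j=\mathbf x_j'$, since both sets of vectors obey the same single linear relation. Then $\mathbf e'-R\mathbf e$ is entire, so it vanishes by the fact proved at the end of section IV C.

Likewise $\mathbf n'-R\mathbf n$ is a constant $\mathbf a$, and non-planarity shows that $R$ and $\mathbf a$ are real. Insert these relations into the last identity of (2.4). Its simple poles give $\mathbf a=0$, and the remainder gives $RR^T=\mathbb 1$. As $R$ maps one right-handed triad to another, it is a rotation.

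After rotating the body axes, the two motions coincide, and $B'=B$, $\mathbf b'=\mathbf b$ follow as in case (c). Finally, $\mathbf e\cdot(D'-D)\mathbf e=0$ for infinitely many null directions, and $D'-D$ is trace-free. Hence $D'=D$, which completes the proof.

## VI. SUMMARY AND CONCLUSIONS

We have derived the complete quadrupole spectrum of a precessing triaxial neutron star with a pinned superfluid and a centrifugal bulge. Each amplitude is a sum of four explicit terms, Eq. (4.10), valid for any wobble angle and any pinning axis. The three lines of [3] arise in the limit of no pinning, no bulge, small wobble and small non-axisymmetry.

Concerning the information carried by the radiation, we found that:

- The three lines of the second-order spectrum measure the sum of the oblateness and the pinned fraction of the angular momentum. A fourth line separates the two.
- Misaligned pinning produces sidebands near twice the spin frequency at first order in the wobble angle. Six lines then give the inertia ratios and the pinned angular momentum vector explicitly.
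- At any wobble angle, the two upper bands determine the motion and these parameters uniquely. Without a bulge this holds for every triaxial crust with a spherical superfluid, under the assumptions of section IV. With an unknown bulge it holds for misaligned pinning and generic quadrupole parameters.

The uniqueness statements concern exact signals from sources that are not seen along their angular momentum. We have not estimated the errors caused by detector noise, and these will be large when the required sidebands are weak. The model also omits vortex creep, an independently moving fluid core, and the dependence of the moment of inertia on the spin rate. Within these limits, a resolved precession spectrum measures both the shape of a neutron star and the size and direction of its pinned angular momentum.
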